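\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Wedge}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ix}{\iota_\xi}

\title[A short proof of the BV-equivalence of 3d gravity and BF theory]{A short proof of the BV-equivalence between triadic gravity and BF theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cattaneo, Schiavina and Selliah showed that three-dimensional Palatini--Cartan gravity and nondegenerate BF theory are related by an explicit BV symplectomorphism. This note gives a direct and covariant proof. A splitting of the BF superconnection reduces the comparison of the two theories, for any cosmological constant, to Cartan calculus and a count of form degrees.
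\end{abstract}

\maketitle

\section*{Introduction}
The gauge symmetries of a field theory can often be described in more than one way. The Batalin--Vilkovisky (BV) formalism \cite{BV81} turns each description into a graded symplectic manifold with an extended action. When two descriptions agree only on solutions of the field equations, the resulting data may look quite different. The strongest way to reconcile them is a change of variables that matches both the symplectic forms and the actions.

Gravity in three dimensions is a basic example. In terms of a triad and a connection its action is that of BF theory, and on shell its diffeomorphisms are BF gauge transformations \cite{Witten}. Cattaneo, Schiavina and Selliah found the corresponding off-shell change of variables, together with its generating function \cite{CSS}. Their proof has four parts. They first identify BF theory with a non-covariant BV theory of gravity \cite{Piguet}, by a long computation in components that is left to the reader. They then import from \cite{CS} an equivalence between the non-covariant and the covariant theories, compose the two generating functions, and treat the cosmological term separately.

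In this note we prove the same theorem, with the same map and generating function, without an intermediate theory and without the long computation. The observation is that the map can be written on the BF superfields as
$$
\bB=Uq,\qquad \bA=\omega+\chi+Up,\qquad U=\exp(-\ix),
$$
where $\omega$ is the connection, $\chi$ and $\xi$ are the ghosts of gravity, $q$ starts in form degree one and $p$ starts in form degree two. In three dimensions $[p,p]=0$, so the BF action is affine in $p$. The part independent of $p$ gives the classical action and the transformations of $\omega$ and $\chi$. The part linear in $p$ gives the transformations of the triad and of $\xi$. Each term of the gravitational action appears once, and no further terms have to be cancelled. The lemma that evaluates the linear part also gives the symplectic form.

The tools are not new. The operator $U$ occurs in \cite{CSS}, in the non-covariant generating function and in the analysis of the cosmological term, and our treatment of that term is essentially theirs. Conjugating a differential by $U$ is a classical device in the BRST theory of gravity \cite{LSS,BB}; see \cite[Section 3.1.1]{BBT} for a covariant version. What this note contributes is the splitting above and the proof it leads to.

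The theorem of \cite{CSS} has been extended to boundaries and corners in \cite{CaS} and to supergravity in \cite{CMS}. Both works build on the original result, and the proof in \cite{CSS} is the only earlier one we know. A parallel exchange of ghosts for a four-dimensional BF theory is made in \cite[Section 3]{CM}. We have not compared the details of that computation with ours, and claim no priority for the individual identities involving $U$.

\section{Preliminaries}
This section fixes the conventions and recalls the two theories.

\subsection{BV formalism}
A BV theory $\mathfrak F=(\mathcal F,\Omega,S,Q)$ consists of a graded space of fields, a symplectic form of degree $-1$, and an action of degree $0$ whose Hamiltonian vector field $Q$ squares to zero.

\begin{definition}[\cite{CSS}]
A \emph{strong equivalence} from $\mathfrak F_1$ to $\mathfrak F_2$ is a degree-preserving diffeomorphism $\phi\colon\mathcal F_1\to\mathcal F_2$ with $\phi^*\Omega_2=\Omega_1$ and $\phi^*S_2=S_1$.
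\end{definition}

Such a map automatically relates $Q_1$ to $Q_2$, so we only need to specify $\mathcal F$, $\Omega$ and $S$.

Throughout, $M$ is a closed oriented $3$-manifold, $P\to M$ is a principal $SO(2,1)$-bundle, and $\W$ is the associated oriented Minkowski bundle. We identify $\mathrm{ad}P$ with $\Wedge2\W$ and denote its action on $\Wedge\bullet\W$ by a bracket. The invariant volume element is $\Tr\colon\Wedge3\W\to\mathbb R$.

We write $\delta$ for the de Rham differential on the space of fields. \emph{Form degree} always means the degree on $M$, and $\alpha_k$ is the $k$-form part of $\alpha$. Signs follow the \emph{total degree}, which is the sum of form degree, ghost number and degree in $\delta$. Forms with values in $\Wedge\bullet\W$ multiply by $(\alpha\otimes u)(\beta\otimes v)=\alpha\beta\otimes u\wedge v$, so a $\W$-valued and a $\Wedge2\W$-valued form commute in the graded sense. Under $\int_M$ only the $3$-form part contributes, and $\Tr$ is understood on $\Wedge3\W$-valued terms. We integrate with $dx^1dx^2dx^3$ placed on the right, so that $\delta$ commutes with $\int_M$.

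In local coordinates, $\iota_\mu$ is the odd derivation that kills $0$-forms and sends $dx^\nu$ to $\delta_\mu^\nu$. For a vector field $X$ with components of any degree we put $\iota_X=X^\mu\iota_\mu$.

\subsection{3d General Relativity}
The space $\mathcal F_{GR}$ has the following fields and antifields, all of total degree one.
\begin{itemize}
\item A triad $e\in\Omega^1(M,\W)$, which is an isomorphism $TM\to\W$, and a connection $\omega$ on $P$.
\item Ghosts $\chi\in\Omega^0[1](M,\Wedge2\W)$ and $\xi\in\mathfrak X[1](M)$.
\item Antifields $e^\dag\in\Omega^2[-1](M,\Wedge2\W)$, $\omega^\dag\in\Omega^2[-1](M,\W)$, $\chi^\dag\in\Omega^3[-2](M,\W)$ and $\xi^\dag\in\Omega^3[-2](M,T^*M)$.
\end{itemize}
Since $\xi$ is odd, $\ix$ is an \emph{even} derivation. We set
$$
L^\omega_\xi=\ix d_\omega-d_\omega\ix,\qquad
[\xi,\xi]^\mu=2\xi^\nu\partial_\nu\xi^\mu,\qquad
\langle X,\xi^\dag\rangle=X^\mu\xi^\dag_\mu .
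$$
The last pairing is written $\iota_X\xi^\dag$ in \cite{CSS}. For $\Lambda\in\mathbb R$, the Palatini--Cartan theory $\mathfrak F_{GR}$ is given by
\begin{align}
\Omega_{GR}&=\int_M\delta e^\dag\,\delta e+\delta\omega^\dag\,\delta\omega+\delta\chi^\dag\,\delta\chi+\langle\delta\xi,\delta\xi^\dag\rangle,\label{OmegaGR}\\
S_{GR}&=\int_M eF_\omega+\tfrac\Lambda3e^3+e^\dag\big(L^\omega_\xi e+[\chi,e]\big)+\omega^\dag\big(\ix F_\omega+d_\omega\chi\big)\label{SGR}\\
&\qquad\quad+\tfrac12\chi^\dag\big([\chi,\chi]-\ix^2F_\omega\big)+\tfrac12\langle[\xi,\xi],\xi^\dag\rangle.\notag
\end{align}

\subsection{BF theory}
The fields of BF theory form two superfields of total degree one, listed here by increasing form degree:
$$
\bB=\tau+B+A^\dag+c^\dag,\qquad \bA=c+A+B^\dag+\tau^\dag.
$$
The superfield $\bB$ is $\W$-valued, $A$ is a connection on $P$, and the other components of $\bA$ are $\Wedge2\W$-valued. We let $\mathcal F_{BF}$ be the open set on which $B\colon TM\to\W$ is an isomorphism. This is the locus on which the two theories are compared in \cite{CSS}. The theory $\mathfrak F_{BF}$ is given by
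\begin{equation}\label{BF}
\Omega_{BF}=\int_M\delta\bA\,\delta\bB,\qquad
S_{BF}=\int_M\bB F_{\bA}+\tfrac\Lambda3\bB^3 .
\end{equation}
Locally $F_{\bA}=d\bA+\frac12[\bA,\bA]$. Hence, for any connection $\omega$,
\begin{equation}\label{curv}
F_{\bA}=F_\omega+d_\omega(\bA-\omega)+\tfrac12[\bA-\omega,\bA-\omega].
\end{equation}

\section{Strong equivalence}
We first record the properties of $U$, and then define the map and prove the theorem. The last subsection treats the non-covariant theory and is not needed for the main result.

\subsection{The exponential of the contraction}
Let
$$
U=\exp(-\ix)=1-\ix+\tfrac12\ix^2-\tfrac16\ix^3 .
$$
Being the exponential of a nilpotent even derivation, $U$ is invertible and preserves products and brackets. It fixes $0$-forms. Since $\ix$ lowers the form degree, $U$ also leaves the $3$-form part of any form unchanged, and so
\begin{equation}\label{intU}
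\int_M U\alpha=\int_M\alpha .
\end{equation}

\begin{lemma}[cf.\ \cite{BB,BBT}]\label{conj}
One has
$$
U^{-1}\delta\,U=\delta-\iota_{\delta\xi},\qquad
U^{-1}d_\omega U=d_\omega+L_\xi^\omega-\tfrac12\iota_{[\xi,\xi]} .
$$
\end{lemma}

\begin{proof}
For any operator $T$ we have $U^{-1}TU=T+[\ix,T]+\frac12[\ix,[\ix,T]]+\cdots$. The commutators needed are
$$
[\ix,d_\omega]=L^\omega_\xi,\qquad
[\ix,\delta]=-\iota_{\delta\xi},\qquad
[\ix,L_\xi^\omega]=-\iota_{[\xi,\xi]} .
$$
The first is a definition. In the other two, both sides are derivations that lower the form degree by one. They therefore kill $0$-forms, and it is enough to evaluate them on $dx^\mu$. This gives $[\ix,\delta]dx^\mu=-\delta\xi^\mu$ and $[\ix,L^\omega_\xi]dx^\mu=-2\ix d\xi^\mu=-[\xi,\xi]^\mu$, as required. Both series stop here because $\ix$ commutes with every contraction.
\end{proof}

\subsection{The covariant equivalence}
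On $\mathcal F_{GR}$ consider the inhomogeneous forms
\begin{equation}\label{pq}
q=e+(\omega^\dag+\ix\chi^\dag)+\chi^\dag,\qquad p=e^\dag+\tau^\dag,
\end{equation}
where the $\Wedge2\W$-valued $3$-form $\tau^\dag$ is defined by
\begin{equation}\label{xidag}
\xi^\dag_\mu=-\Tr[p\,\iota_\mu q]_3=-\Tr\big[\tau^\dag\,\iota_\mu e+e^\dag\,\iota_\mu q_2\big].
\end{equation}
This equation is tensorial. It has exactly one solution $\tau^\dag$, because the $\iota_\mu e$ form a frame of $\W$ and $\Tr$ pairs $\Wedge2\W$ with $\W$ nondegenerately. Define the degree-preserving map $\phi\colon\mathcal F_{GR}\to\mathcal F_{BF}$ by
\begin{equation}\label{phi}
\bB=Uq,\qquad \bA=\omega+\chi+Up .
\end{equation}
The $3$-form part of $\bA$ is $\tau^\dag$, as the notation suggests. The other components are
\begin{equation}\label{components}
\begin{aligned}
\tau&=-\ix e+\tfrac12\ix^2\omega^\dag+\tfrac13\ix^3\chi^\dag,\qquad
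& c&=\chi+\tfrac12\ix^2e^\dag-\tfrac16\ix^3\tau^\dag,\\
B&=e-\ix\omega^\dag-\tfrac12\ix^2\chi^\dag,
& A&=\omega-\ix e^\dag+\tfrac12\ix^2\tau^\dag,\\
A^\dag&=\omega^\dag,\qquad c^\dag=\chi^\dag,
& B^\dag&=e^\dag-\ix\tau^\dag .
\end{aligned}
\end{equation}
The coefficients of $B-e$ are nilpotent, so $B$ is nondegenerate exactly when $e$ is.

\begin{lemma}\label{key}
Let $D=d_\omega+[\chi,\cdot\,]$. Then
\begin{align}
\int_M(Up)\,\delta(Uq)&=\int_M e^\dag\,\delta e+\langle\delta\xi,\xi^\dag\rangle,\label{keydelta}\\
\int_M(Up)\,D(Uq)&=\int_M e^\dag\big(L^\omega_\xi e+[\chi,e]\big)+\tfrac12\langle[\xi,\xi],\xi^\dag\rangle.\label{keyD}
\end{align}
\end{lemma}

\begin{proof}
Since $U\chi=\chi$, the operator $U$ commutes with $[\chi,\cdot\,]$. By \eqref{intU} and Lemma~\ref{conj}, the left-hand sides are therefore
$$
\int_M p\,\big(\delta q-\iota_{\delta\xi}q\big)
\qquad\text{and}\qquad
\int_M p\,\big(d_\omega q+L^\omega_\xi q+[\chi,q]-\tfrac12\iota_{[\xi,\xi]}q\big).
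$$
Now $p$ starts in form degree two with $e^\dag$, and $q$ starts in form degree one with $e$. Thus $p\,d_\omega q=0$. The operators $\delta$, $L_\xi^\omega$ and $[\chi,\cdot\,]$ preserve the form degree, so in their terms only $e^\dag$ and $e$ contribute. Finally, $X=\delta\xi$ and $X=[\xi,\xi]$ have even components, so \eqref{xidag} gives $-\Tr[p\,\iota_Xq]_3=\langle X,\xi^\dag\rangle$.
\end{proof}

The following is the main theorem of \cite{CSS}, including the cosmological term.\footnote{It combines Theorem 10 and Proposition 12 of the arXiv version. Where a connection appears as a factor, as in $A\omega^\dag$ or $\omega\,\delta\omega^\dag$, it is measured from a fixed reference connection. The map $\phi$ does not depend on this choice.}

\begin{theorem}\label{main}
For every $\Lambda\in\mathbb R$, the map $\phi$ is a strong equivalence from $\mathfrak F_{GR}$ to $\mathfrak F_{BF}$. Its generating function, in the variables $(\bA;e,\omega^\dag,\chi^\dag,\xi)$, is
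\begin{multline}\label{H}
H=\int_M-B^\dag\Big(e-\ix\omega^\dag-\tfrac12\ix^2\chi^\dag\Big)\\
-\tau^\dag\Big(-\ix e+\tfrac12\ix^2\omega^\dag+\tfrac13\ix^3\chi^\dag\Big)-A\omega^\dag-c\chi^\dag .
\end{multline}
\end{theorem}

\begin{proof}
\emph{The action.} We have $[Up,Up]=U[p,p]=0$, because $[p,p]$ has form degree at least four. So \eqref{curv} gives
$$
F_{\bA}=F_\omega+d_\omega\chi+\tfrac12[\chi,\chi]+D(Up).
$$
Similarly $\bB^3=U(q^3)=U(e^3)$. Since $\Tr$ is invariant and $Up$ is odd,
\begin{equation}\label{parts}
\Tr[\bB\,D(Up)]=\Tr[(Up)\,D\bB]+d\,\Tr[(Up)\,\bB].
\end{equation}
Using Stokes' theorem, \eqref{intU}, $\bB_2=\omega^\dag$ and $\bB_3=\chi^\dag$, we obtain
\begin{equation}\label{pullback}
\phi^*S_{BF}=\int_M BF_\omega+\omega^\dag d_\omega\chi+\tfrac12\chi^\dag[\chi,\chi]+(Up)\,D(Uq)+\tfrac\Lambda3e^3 .
\end{equation}
If the form degrees of $\alpha$ and $\beta$ add up to four, then $\alpha\beta=0$, and hence $(\ix\alpha)\beta=-\alpha\,\ix\beta$. With $B$ as in \eqref{components}, this gives
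\begin{equation}\label{BFterm}
BF_\omega=eF_\omega+\omega^\dag\,\ix F_\omega-\tfrac12\chi^\dag\,\ix^2F_\omega .
\end{equation}
Substituting \eqref{BFterm} and \eqref{keyD} into \eqref{pullback} yields \eqref{SGR} term by term.

\smallskip
\emph{The symplectic form.} By \eqref{phi} and \eqref{keydelta},
\begin{equation}\label{oneform}
\phi^*\int_M\bA\,\delta\bB=\int_M\omega\,\delta\omega^\dag+\chi\,\delta\chi^\dag+e^\dag\,\delta e+\langle\delta\xi,\xi^\dag\rangle .
\end{equation}
The variations of all fields are even, so applying $\delta$ gives $\phi^*\Omega_{BF}=\Omega_{GR}$.

\smallskip
\emph{Invertibility.} The map $\phi$ consists of three successive substitutions, each made with the remaining variables fixed:
$$
\xi^\dag\mapsto\tau^\dag,\qquad
(\chi,\omega,e^\dag,\tau^\dag)\mapsto\bA,\qquad
(\xi,e,\omega^\dag,\chi^\dag)\mapsto\bB .
$$
The first is inverted by \eqref{xidag}. The second is triangular in the form degree, with the identity on the diagonal. For the third, note that at fixed $\xi$ the triple $(e,\omega^\dag,\chi^\dag)$ is equivalent to a superfield $q$ with $q_0=0$ and $q_1$ nondegenerate. Given $\bB$, we must take $q=U^{-1}\bB$. It remains to determine $\xi$ from the condition $q_0=0$, which reads
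\begin{equation}\label{zero}
\tau+\ix B+\tfrac12\ix^2A^\dag+\tfrac16\ix^3c^\dag=0 .
\end{equation}
Applying $B^{-1}$ turns this into $\xi+N(\xi)=-B^{-1}\tau$, where $N$ contains no derivatives and has only quadratic and cubic terms in $\xi$. Consider polynomials in the three odd variables $\xi^\mu$, with coefficients depending on $B,A^\dag,c^\dag$. The substitution $\xi\mapsto\xi+N(\xi)$ acts on them as the identity plus an operator that raises the degree in $\xi$. That operator is nilpotent, so the substitution has a polynomial inverse. Hence \eqref{zero} has a unique solution $\xi$, polynomial in $B^{-1},\tau,A^\dag,c^\dag$, and $\phi$ is a diffeomorphism.

\smallskip
\emph{The generating function.} The first two substitutions show that $(\bA;e,\omega^\dag,\chi^\dag,\xi)$ are coordinates on $\mathcal F_{GR}$. By \eqref{components}, the function \eqref{H} equals $-\int_M\bA\,Uq$. Therefore \eqref{oneform} gives
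$$
\delta H=\int_M-\delta\bA\,\bB+\delta e\,e^\dag+\delta\omega^\dag\,\omega+\delta\chi^\dag\,\chi+\langle\delta\xi,\xi^\dag\rangle .
$$
So $\bB=-\delta H/\delta\bA$, and $e^\dag,\omega,\chi,\xi^\dag$ are the derivatives of $H$ with respect to $e,\omega^\dag,\chi^\dag,\xi$. This is the statement that $H$ generates $\phi$.
\end{proof}

\begin{remark}
Stokes' theorem was used only to discard the last term of \eqref{parts}. Since $(Up)\bB=U(pq)=U(e^\dag e)$, the pullback of the BF Lagrangian in \eqref{BF} equals the Lagrangian in \eqref{SGR} minus $d\,\ix\Tr[e^\dag e]$. The master equation for $S_{GR}$ was not used, so it follows from the one for $S_{BF}$.
\end{remark}

\begin{remark}
Regard forms as functions of odd variables $\theta^\mu=dx^\mu$. Then $U$ is the translation $\theta\mapsto\theta-\xi$, and \eqref{zero} says that $\bB$ vanishes at $\theta=\xi$. The diffeomorphism ghost is thus the unique zero of $\bB$ in each fibre of $T[1]M$, and the triad is the fibre derivative of $\bB$ at that zero.
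\end{remark}

\subsection{The non-covariant theory}
The same method recovers the intermediate result \cite[Theorem 8]{CSS}. Suppose that $P$ is trivialised, so that $\omega$ is a $1$-form, and let $L_\xi=\ix d-d\ix$. The Palatini--Piguet theory $\mathfrak F_{PP}$ has the same fields and symplectic form as $\mathfrak F_{GR}$, and its action is
\begin{multline}\label{SPP}
S_{PP}=\int_M eF_\omega+\tfrac\Lambda3e^3+e^\dag[\chi,e]+\omega^\dag d_\omega\chi+\tfrac12\chi^\dag[\chi,\chi]\\
+e^\dag L_\xi e+\omega^\dag L_\xi\omega+\chi^\dag L_\xi\chi+\tfrac12\langle[\xi,\xi],\xi^\dag\rangle .
\end{multline}

\begin{proposition}
Put $b=e+\omega^\dag+\chi^\dag$ and $a=\chi+\omega+e^\dag+\tau^\dag$, where $\tau^\dag$ is now defined by $\xi^\dag_\mu=-\Tr[a\,\iota_\mu b]_3$. Then $\bA=Ua$, $\bB=Ub$ is a strong equivalence from $\mathfrak F_{PP}$ to $\mathfrak F_{BF}$, with generating function $G=-\int_M\bA\,Ub$.
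\end{proposition}

\begin{proof}
Invertibility follows from the same three substitutions as before. By \eqref{intU} and Lemma~\ref{conj},
$$
\int_M\bA\,\delta\bB=\int_M a\,\delta b+\langle\delta\xi,\xi^\dag\rangle .
$$
This is the right-hand side of \eqref{oneform}, so the map is symplectic and is generated by $G$.

Next write $\int_M\bB\,d\bA=\int_M\bA\,d\bB$ and apply Lemma~\ref{conj} to the trivial connection. After an integration by parts, $S_{BF}$ pulls back to
$$
\int_M\big(bF_a+\tfrac\Lambda3b^3\big)+a\,L_\xi b+\tfrac12\langle[\xi,\xi],\xi^\dag\rangle .
$$
Up to form degree two, $F_a=\frac12[\chi,\chi]+d_\omega\chi+F_\omega+[\chi,e^\dag]$. By the invariance of $\Tr$, the terms in parentheses therefore give the first line of \eqref{SPP}. The others give the second line, once $L_\xi$ is integrated by parts in $\omega\,L_\xi\omega^\dag$ and $\chi\,L_\xi\chi^\dag$.
\end{proof}

\begin{thebibliography}{CMS24}

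\bibitem[BV81]{BV81} I. A. Batalin and G. A. Vilkovisky, {\it Gauge algebra and quantization}, Phys. Lett. {\bf B 102}, 27--31 (1981).

\bibitem[BB86]{BB} L. Baulieu and M. Bellon, {\it $p$-forms and supergravity: gauge symmetries in curved space}, Nucl. Phys. {\bf B 266}, 75 (1986).

\bibitem[BBT05]{BBT} L. Baulieu, G. Bossard and A. Tanzini, {\it Topological vector symmetry of BRSTQFT and construction of maximal supersymmetry}, arXiv:hep-th/0504224 (2005).

\bibitem[CaS22]{CaS} G. Canepa and M. Schiavina, {\it Fully extended BV-BFV description of General Relativity in three dimensions}, Adv. Theor. Math. Phys. {\bf 26} (2022), arXiv:1905.09333.

\bibitem[CM26]{CM} A. S. Cattaneo and L. Menger, {\it Four-dimensional gravity from BF theory}, arXiv:2612.26911 (2026).

\bibitem[CMS24]{CMS} A. S. Cattaneo, N. Moshayedi and A. Smailovic Funcasta, {\it 3D supergravity in the Batalin--Vilkovisky formalism}, arXiv:2412.14300 (2024).

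\bibitem[CS17]{CS} A. S. Cattaneo and M. Schiavina, {\it BV-BFV approach to General Relativity: Palatini--Cartan--Holst action}, arXiv:1707.06328 (2017).

\bibitem[CSS18]{CSS} A. S. Cattaneo, M. Schiavina and I. Selliah, {\it BV-equivalence between triadic gravity and BF theory in three dimensions}, Lett. Math. Phys. {\bf 108} (2018), doi:10.1007/s11005-018-1060-5, arXiv:1707.07764.

\bibitem[LSS84]{LSS} F. Langouche, T. Sch\"ucker and R. Stora, {\it Gravitational anomalies of the Adler--Bardeen type}, Phys. Lett. {\bf B 145}, 342 (1984).

\bibitem[Pig00]{Piguet} O. Piguet, {\it Ghost equations and diffeomorphism invariant theories}, Class. Quant. Grav. {\bf 17}, 3799--3806 (2000).

\bibitem[Wit88]{Witten} E. Witten, {\it 2+1 dimensional gravity as an exactly soluble system}, Nucl. Phys. {\bf B 311}, 46--78 (1988).

\end{thebibliography}
\end{document}
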